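# A short proof of polynomial convergence for particle independent Metropolis–Hastings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Deligiannidis, Jacob, Khribch and Wang proved that particle independent Metropolis–Hastings with $N$ particles is within $CN^{-1/2}(1+t)^{-(p-1)}$ of its target after $t$ steps, provided the importance weight has $p\ge2$ moments. They proved a companion bound for $1<p<2$. We give one self-contained proof of both results, including their bound by the lagged meeting time, in about a page. It uses only the inequalities of Hölder and Minkowski and one-variable calculus. A short supplement finds the optimal dependence on $N$.

## 1. Introduction

### 1.1 The theorem

Let $q$ and $\pi=\omega q$ be probability measures on a measurable space $\mathbb X$. On $\mathbb X^N$ put

$$
\bar q=q^{\otimes N},\qquad W_i(x)=\omega(x_i),\qquad Z=\frac1N\sum_{i=1}^N W_i,\qquad \bar\pi=Z\bar q .
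$$

Expectations and norms of functions on $\mathbb X^N$ are taken under $\bar q$. Thus the $W_i$ are i.i.d., nonnegative and of mean one. We call $Z(x)$ the weight of $x$.

Let $(\xi_j,U_j)_{j\ge1}$ be i.i.d. with law $\bar q\otimes\mathrm{Unif}(0,1)$. *Step $j$* sends a state $x$ to $\xi_j$ if $U_jZ(x)\le Z(\xi_j)$, and otherwise leaves it at $x$. This defines the kernel $P$ of particle independent Metropolis–Hastings [1]. The case $N=1$ is the ordinary independence sampler. The measure $\bar\pi$ is invariant, because the flow of accepted moves, $(Z(x)\wedge Z(y))\,\bar q(dx)\bar q(dy)$, is symmetric. Write

$$
d_t=\|\bar qP^t-\bar\pi\|_{\rm TV}=\sup_A|\bar qP^t(A)-\bar\pi(A)| .
$$

The *lagged coupling* ([14]; [8, Algorithm 5]) consists of two chains:

- $X$ starts from a state $X_0$ independent of the steps, and uses steps $1,2,3,\dots$
- $Y$ starts from $Y_0=\xi_1$, and uses steps $2,3,\dots$

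In particular $Y_t\sim\bar qP^t$. Let $\tau=\inf\{j\ge1:X_j=Y_{j-1}\}$ be the meeting time when $X_0\sim\bar q$.

Throughout,

$$
p>1,\qquad m=q(\omega^p)<\infty,\qquad p'=\frac p{p-1},\qquad \gamma=\min\Big\{\frac12,\frac{p-1}p\Big\},
$$

and $C$ denotes a constant depending only on $p$ and $m$.

**Theorem 1** (Deligiannidis, Jacob, Khribch and Wang [8]). *For all $N\ge1$ and $t\ge0$,*

$$
d_t\;\le\;\mathbb E(\tau-1-t)_+\;\le\;\frac{C}{N^{\gamma}(1+t)^{p-1}} .
$$

For $p\ge2$ this is the main convergence theorem of [8], Theorem 4.1. For $1<p<2$ it contains their Theorem 4.2. Numbering follows the version of [8] that treats both ranges. We do not need their assumption that $\omega>0$ almost surely.

### 1.2 Earlier work

Coupling independence samplers by common random numbers goes back to Liu [13] and Roberts and Rosenthal [15]. The first inequality of Theorem 1 is an instance of a general bound for lagged couplings [11]. Polynomial rates in $t$ were obtained from drift conditions in [12] and from weak Poincaré inequalities in [2].

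Three recent papers are related.

- Daeijavad and Asoodeh [7] recover the rate in $t$ by local contraction. They assume a warm start, which $\bar q$ need not be.
- Brown [5] studies cutoff for the chain started from its proposal, using the exact transition formula of Smith and Tierney [16].
- Zhu, Wang, Chen and Lu [17, Theorem 3 and Appendix D] use common random numbers and centered weight moments to obtain polynomial bounds with a small prefactor. Their theorem concerns a particular diffusion sampler.

To my knowledge, the only previous proof of the full Theorem 1 is the one in [8].

### 1.3 What is new

The main contribution is the proof in Section 2. It compares with the original as follows.

| Task | Proof in [8] | Proof here |
|---|---|---|
| Bound $d_t$ by the meeting time | Markov chain convergence theorem and a telescoping series | The pointwise inequality $Za\le1$ |
| Integrate powers of the rejection probability | Paley–Zygmund, four ranges of $Z$, and peeling of one range into infinitely many pieces | One scalar maximization and one use of Hölder |
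| Control the moments of $Z$ | Marcinkiewicz–Zygmund and von Bahr–Esseen, both quoted | A leave-one-out computation, given in full |
| Treat $1<p<2$ | A second sequence of lemmas | One extra line |

Here $a$ is the acceptance probability. The idea is to reduce the theorem to the single number $\mathbb E a^{-p}-1$, and to estimate it by an inequality that is exact when $Z\equiv1$. The acceptance bound in [8, Lemma A.5] stays away from $1$ even when $Z\equiv1$, so there the decay in $N$ has to be recovered separately on each range of $Z$.

The individual tools are classical. The Hölder argument in Step 3 is a relative of the proof of the Paley–Zygmund inequality. Step 4 proves a one-sided form of known moment inequalities (see [3] for $p\le2$), by a device familiar from Stein's method [6, 10].

Section 4 adds a stronger theorem with a matching lower bound. It is not needed for Theorem 1.

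## 2. Proof of Theorem 1

Let

$$
a(x)=\int\Big(1\wedge\frac{Z(y)}{Z(x)}\Big)\bar q(dy)>0,\qquad r(x)=1-a(x)
$$

be the acceptance and rejection probabilities, with $a(x)=1$ if $Z(x)=0$. Put $\varepsilon=\|(Z-1)_+\|_p$, which is finite.

**Step 1. The chains meet exactly when $X$ first accepts.**

A proposal rejected from $X_0$ has strictly smaller weight than $X_0$. Until $X$ first accepts, $Y$ sits at one of these rejected proposals, so the chains differ. When $X$ accepts, $Y$ accepts too, since its weight is smaller. (At step 1, $Y$ takes the proposal by definition.) From then on the chains agree. Hence, for any law of $X_0$,

$$
\mathbb P(X_j\ne Y_{j-1}\mid X_0)=r(X_0)^j,\qquad j\ge1. \tag{1}
$$

Taking $X_0\sim\bar q$ gives $\mathbb P(\tau>j)=\mathbb E r^j$. Taking $X_0\sim\bar\pi$ makes $X_{t+1}\sim\bar\pi$, and so gives $d_t\le\mathbb E[Zr^{t+1}]$. Since $Z(x)a(x)=\mathbb E[Z(x)\wedge Z]\le1$,

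$$
d_t\le\mathbb E\frac{r^{t+1}}a=\sum_{j\ge t+1}\mathbb P(\tau>j)=\mathbb E(\tau-1-t)_+ . \tag{2}
$$

**Step 2. Extract the dependence on $t$.**

Let $u\ge0$ and $0<b\le p$. On $[0,1]$, the function $v\mapsto(1-v)^uv^b$ is largest at $v=b/(u+b)\le p/(u+1)$. Therefore

$$
r^ua^b\le\Big(\frac p{u+1}\Big)^b. \tag{3}
$$

Also $ra^{-p}=a^{-p}-a^{1-p}\le a^{-p}-1$. So

$$
\frac{r^{t+1}}a=r^ta^{p-1}\cdot ra^{-p}\le\Big(\frac p{t+1}\Big)^{p-1}(a^{-p}-1). \tag{4}
$$

**Step 3. Bound $1/a$.**

Put $M=1\vee Z$ and $c=\mathbb E[1\wedge Z]$. Then $\|M\|_p\le1+\varepsilon$. The inequality $1\wedge(w/z)\ge(1\wedge w)/(1\vee z)$ gives $a\ge c/M$. By Hölder's inequality and $(1\wedge Z)^{p'}\le1\wedge Z$,

$$
1=\mathbb EZ=\mathbb E[(1\wedge Z)M]\le c^{1/p'}(1+\varepsilon).
$$

Hence $\|1/a\|_p\le\|M\|_p/c\le(1+\varepsilon)^{1+p'}$. With $\kappa=p(1+p')$, (2) and (4) now give

$$
\boxed{\;d_t\le\mathbb E(\tau-1-t)_+\le\Big(\frac p{t+1}\Big)^{p-1}\big[(1+\varepsilon)^\kappa-1\big].\;} \tag{5}
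$$

**Step 4. Extract the dependence on $N$.**

The variable $Z'=Z-W_1/N$ is independent of $W_1$. Let $g$ be nondecreasing with $0\le g(z)\le z^{p-1}$, so that all terms below are integrable. Symmetry, independence and monotonicity give, in turn,

$$
\begin{aligned}
\mathbb E[(Z-1)g(Z)]&=\mathbb E[(W_1-1)g(Z)]\\
&=\mathbb E\big[(W_1-1)(g(Z)-g(Z'))\big]\le\mathbb E\big[W_1(g(Z)-g(Z'))\big].
\end{aligned} \tag{6}
$$

Take $g(z)=(z-1)_+^{p-1}$. The left side is then $\varepsilon^p$.

- If $p\le2$, then $g(Z)-g(Z')\le(W_1/N)^{p-1}$, so $\varepsilon^p\le mN^{1-p}$.
- If $p>2$, then $g(Z)-g(Z')\le(p-1)(Z-1)_+^{p-2}W_1/N$, so Hölder's inequality gives $\varepsilon^p\le(p-1)m^{2/p}\varepsilon^{p-2}/N$.

In both cases

$$
\varepsilon\le\sqrt p\,m^{1/p}N^{-\gamma}. \tag{7}
$$

The bracket in (5) is increasing and convex in $\varepsilon$, and vanishes at $0$. So (5) and (7) prove Theorem 1, with

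$$
C=p^{p-1}\big[(1+\sqrt p\,m^{1/p})^\kappa-1\big].\qquad\blacksquare
$$

## 3. The companion results

The same lines give the statements that accompany Theorem 1 in [8].

**Tails of the meeting time** [8, Proposition 4.3]. For $t\ge1$, write $r^t=r^{t-1}a^p\cdot ra^{-p}$ and use (3) with $b=p$:

$$
\mathbb P(\tau>t)=\mathbb Er^t\le(p/t)^p(\mathbb Ea^{-p}-1)\le CN^{-\gamma}t^{-p}.
$$

**A fixed starting point** [8, Corollaries 4.1–4.3]. For $t\ge1$, take $X_0=x$ in (1):

$$
\|P^t(x,\cdot)-\bar\pi\|_{\rm TV}\le r(x)^t+d_{t-1}\le r(x)^t+CN^{-\gamma}t^{-(p-1)}.
$$

**General weights** [8, Remark 1.1]. Steps 1–3 use only $Z\ge0$, $\mathbb EZ=1$ and $\varepsilon<\infty$. Theorem 1 therefore extends to any normalized weight with $\|(Z-1)_+\|_p=O(N^{-\gamma})$, whether or not it is an i.i.d. average. The constant then depends on $p$ and on the implied constant.

**Maximality of the unlagged coupling** [8, Theorem 3.1]. We did not need this result, but the observation in Step 1 also proves it, essentially as in [8]. Assume that singletons are measurable. Run two chains with the same steps from $x\ne y$, where $Z(x)\ge Z(y)$. Until the first chain accepts, it is at $x$ and the second is not. Afterwards they agree. Thus $P^t(x,\{x\})-P^t(y,\{x\})=r(x)^t$, which is the probability that they have not met. So the coupling inequality is an equality.

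## 4. Supplement: the optimal dependence on $N$

A second choice of $g$ in (6) improves the exponent of $N$ in Theorem 1 for every $t\ge1$. Put

$$
k=\frac{p-1}\gamma=\max\{p,\,2p-2\},\qquad
R(N,t)=\frac1{N^{\min\{\gamma(t+1),\,p-1\}}\,(1+t)^{p-1}} .
$$

**Theorem 2.**

*(a) For all $N\ge1$, $j\ge1$ and $t\ge0$,*

$$
\mathbb P(\tau>j)\le CN^{-\min\{\gamma j,\,p-1\}}j^{-p},\qquad d_t\le\mathbb E(\tau-1-t)_+\le C\,R(N,t).
$$

*(b) There is $c_p>0$, depending only on $p$, with the following property. For every $N\ge1$ and $t\ge0$, some pair $q,\pi$ on two points has $\omega>0$, $q(\omega^p)\le2$ and $d_t\ge c_pR(N,t)$.*

Once $t+1\ge k$, the worst-case error is therefore of order $(N(t+1))^{-(p-1)}$. This order depends only on the total number of weight evaluations. Part (a) also implies [8, Proposition 4.2]: for $p\ge2$, its exponent of $N$ equals $j/2$ when $j<p$ and is at least $p/2$ when $j\ge p$.

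**Proof of (a).** Put $\delta=1-c=\mathbb E(1-Z)_+=\mathbb E(Z-1)_+\le\varepsilon$. Step 3 and (7) give

$$
a^{-p}\le CM^p,\qquad \mathbb EM^p\le C,\qquad r\le1-c/M\le(1-1/M)+\varepsilon.
$$

Hence

$$
\mathbb E[r^ka^{-p}]\le C(A+\varepsilon^k),\qquad\text{where } A=\mathbb E[(1-1/M)^kM^p]<\infty .
$$

By (7), $\varepsilon^k\le CN^{1-p}$. We claim the same bound for $A$. If $p\le2$, then $k=p$ and $A=\varepsilon^p$, so the claim holds.

If $p>2$, set $s=p-1$, so that $k=2s$. For $z>1$ define

$$
\phi(z)=\frac{(z-1)^2}z,\qquad g(z)=(z-1)^{2s-1}z^{1-s},
$$

and let both functions vanish on $[0,1]$. Both are nondecreasing, $g(z)\le z^s$, and $g'\le(2s-1)\phi^{s-1}$. Moreover

$$
A=\mathbb E[(Z-1)g(Z)]=\mathbb E[Z\phi(Z)^s]=\mathbb E[W_1\phi(Z)^s].
$$

Apply (6), and then Hölder's inequality to $W_1^2\phi^{s-1}=W_1^{p/s}(W_1\phi^s)^{1-1/s}$:

$$
A\le\frac{2s-1}N\,\mathbb E[W_1^2\phi(Z)^{s-1}]\le\frac{2s-1}N\,m^{1/s}A^{1-1/s}.
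$$

Thus $A\le m(2s-1)^sN^{1-p}$, as claimed.

We have shown that $\mathbb E[r^ka^{-p}]\le CN^{-\gamma k}$. The measure $a^{-p}\bar q$ has mass at most $C$, so Hölder's inequality gives $\mathbb E[r^\ell a^{-p}]\le CN^{-\gamma\ell}$ for $1\le\ell\le k$. Take $\ell=j\wedge k$, and note that $j-\ell+1\ge j/k$. By (3),

$$
\mathbb P(\tau>j)=\mathbb E[r^{j-\ell}a^p\cdot r^\ell a^{-p}]\le C\,(pk/j)^pN^{-\gamma(j\wedge k)} .
$$

This is the first bound. Summing over $j\ge t+1$ in (2) gives the second. $\blacksquare$

**Proof of (b).** For $B>1$, let $\mathcal L_B$ be the law of a weight that equals $B$ with probability $\theta=B^{-p}$ and equals $b=(1-\theta B)/(1-\theta)\in(0,1)$ otherwise. It has mean one and $p$-th moment at most $2$. Let $H(x)$ be the number of particles of $x$ with weight $B$.

*Case $t+1\ge k$.* We use the standard fact that a sampler cannot output a point it has never proposed; compare [4] and [8, Example 3]. Take $\mathcal L_B$ with $B=2N(t+1)$. Then

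$$
\bar\pi(H\ge1)=\mathbb E[W_1\mathbf 1_{H\ge1}]\ge B\theta,\qquad \mathbb P(H(Y_t)\ge1)\le N(t+1)\theta=B\theta/2 .
$$

So $d_t\ge B^{1-p}/2=2^{-p}R(N,t)$.

*Case $t+1<k$.* Run the lagged coupling with $X_0\sim\bar\pi$. By Step 1, $Z(Y_t)\le Z(X_{t+1})$ always. Testing on the set $\{Z\ge1\}$ gives

$$
d_t\ge\mathbb P\big(Z(Y_t)<1\le Z(X_{t+1})\big).
$$

This event occurs whenever $Z(X_0)\ge1$ and $Z(\xi_j)<U_j$ for all $j\le t+1$. Since $\mathbb P(Z(\xi_j)<U_j)=\delta$,

$$
d_t\ge\bar\pi(Z\ge1)\,\delta^{t+1}\ge\bar q(Z\ge1)\,\delta^{t+1}.
$$

As $t+1<k$, it suffices to find weights with $\bar q(Z\ge1)\ge1/3$ and with $N^\gamma\delta$ bounded below by a positive constant depending only on $p$.

If $p\ge2$, take $\omega=1\pm\eta$ with equal probabilities, where $\eta=2^{1/p}-1$. Then $Z-1=\eta S/N$, where $S$ is a sum of $N$ independent signs, so $\bar q(Z\ge1)\ge1/2$. Hölder's inequality gives $\mathbb E|S|\ge(\mathbb ES^2)^{3/2}(\mathbb ES^4)^{-1/2}\ge\sqrt{N/3}$. Hence

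$$
\delta=\tfrac12\mathbb E|Z-1|\ge\frac{\eta}{2\sqrt{3N}}.
$$

If $p<2$, take $\mathcal L_B$ with $B=(2N)^{1/p}$. Then $\theta=1/(2N)$ and $Z-1=(B-b)(H/N-\theta)$. So $\bar q(Z\ge1)=\bar q(H\ge1)\ge1-e^{-1/2}>1/3$. Finally, $\bar q(H=0)\ge1/2$ and $B-b\ge(1-2^{-1/p})B$, so

$$
\delta=(B-b)\,\theta\,\bar q(H=0)\ge\tfrac12(1-2^{-1/p})(2N)^{-\gamma}.\qquad\blacksquare
$$

The ordering of weights used in the last case reflects the well-known stochastic monotonicity of the independence sampler; see [9].
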